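\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{rmq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uH}{\underline{H}}

\title[Large deviations for random quantum expanders]{Large deviations of the second eigenvalue of random quantum expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

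\begin{document}

\begin{abstract}
Let $U_1,\ldots,U_d$ be independent Haar unitary or orthogonal matrices of size $N$, and consider the map $M\mapsto\sum_i(U_iMU_i^*+U_i^*MU_i)$. Its second eigenvalue is known to converge to the Ramanujan value $2\sqrt{2d-1}$. We prove that this eigenvalue satisfies a large deviation principle in the scale $N$, and we compute the rate function in closed form for every $d\ge2$.

The rate function has a jump at the Ramanujan value, so that the cost of exceeding this value by $\e$ tends to an explicit positive constant as $\e$ goes to zero. The main step is a new inequality between the entropy of a positive definite function on a free group and its $\ell^2$ growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum expander is a quantum channel with few Kraus operators and a large spectral gap. The basic random example is the map
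$$\Phi_N(M)=\sum_{i=1}^d(U_iMU_i^*+U_i^*MU_i),$$
where $U_1,\ldots,U_d$ are independent Haar unitary matrices of size $N$. Hastings \cite{Has} proved that the norm of $\Phi_N$ on traceless matrices converges to $2\sqrt{2d-1}$, and that no choice of unitaries does asymptotically better. His theorem has found applications in operator space theory \cite{Pis}. It has also been extended to strong convergence in many representations of the classical groups \cite{BC,MdlS,CGV}.

Much less is known about the probability that this construction fails. For regular graphs built from $d$ random permutations, Friedman \cite{Fri} showed that the probability of a non-trivial eigenvalue beyond $2\sqrt{2d-1}+\e$ is polynomially small, with an exponent dictated by small dense subgraphs. For $\Phi_N$, Hastings's theorem and concentration of measure give the bound $e^{-cN\e^2}$. To our knowledge, the true exponential rate was not known for any $d$ and $\e$, nor was its existence.

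Large deviation principles for extreme eigenvalues are now available for many models. Let us mention the Gaussian ensembles \cite{BDG}, finite rank deformations \cite{BGM}, sharp sub-Gaussian Wigner matrices \cite{GH} and sums of randomly rotated matrices \cite{GM}. The closest works are those of Austin \cite{Aus}, on polynomials in Haar unitary matrices, and of Guionnet, Husson and Reker \cite{GHR1,GHR2}, on Gaussian Kronecker matrices and on polynomials in Gaussian matrices. In these papers the polynomial and its coefficients do not depend on $N$. They do not cover $\Phi_N$, which is a linear combination of the matrices $U_i\otimes\overline{U_i}$ of size $N^2$ and of their adjoints.

In this article we determine the large deviations of the second eigenvalue of $\Phi_N$, in both the unitary and the orthogonal case. The rate function is explicit and, unlike that of the Gaussian ensembles, it jumps at the edge of the spectrum. For instance, with two Haar unitaries, the probability of exceeding the Ramanujan value by $\e$ is
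$$\Big(\frac{3\sqrt3}{4+\sqrt3}-\eta(\e)+o(1)\Big)^N,\qquad\text{where }\eta(\e)\to0\text{ as }\e\to0 .$$

Our method bears some resemblance to the work of Benaych-Georges, Guionnet and Ma\"ida \cite{BGM}. They encode the outliers of a large matrix in a determinant of fixed size, formed from scalar products of delocalized random vectors. They establish large deviations for this small object and then return to the eigenvalues. We work with Gram determinants of the images of a random vector under the words of bounded length in the $U_i$'s.

The combination of Gram determinants that appears is Austin's annealed entropy \cite{Aus}. The fact that an outlier can be seen from a random vector at negligible cost also underlies \cite{GNR} and \cite{Aus}. Two steps are new. We show that the outliers of $\Phi_N$ are carried by matrices with a macroscopic rank one component, and we prove an entropy inequality (Theorem \ref{thent}) which identifies the cheapest way to create one.

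\section{Statement of the results}

\subsection{The model}
We fix $d\ge2$ and put $q=2d-1$. The matrices $U_1,\ldots,U_d$ are independent and Haar distributed, either on the orthogonal group $O(N)$ ($\beta=1$, $\K=\R$) or on the unitary group $U(N)$ ($\beta=2$, $\K=\C$).

We equip $M_N(\K)$ with the scalar product $\Tr(M^*M')$ and the associated norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|_\infty$. The map $\Phi_N$ is self-adjoint, has norm $2d$, and satisfies $\Phi_N(I)=2dI$. We denote by $\la_2^N$ the largest eigenvalue, and by $\la_*^N$ the norm, of its restriction to traceless matrices.

\subsection{The results on the second eigenvalue}
For $1\le\theta<q$, let
\begin{equation}\label{defF}
F(\theta)=(d-1)\log\frac{q\theta-1}{\theta(q-\theta)}-\log\theta .
\end{equation}
We set $F=0$ on $[0,1]$ and $F(q)=+\infty$. A direct computation gives
\begin{equation}\label{derF}
\theta F'(\theta)=\frac{dq\,(\theta-1)^2}{(q-\theta)(q\theta-1)},
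\end{equation}
so that $F$ increases strictly and continuously from $0$ to $+\infty$ on $[1,q]$.

\begin{Th}\label{main}
The laws of $\la_2^N$ and of $\la_*^N$ both satisfy a large deviation principle in the scale $N$, with good rate function $\frac\beta2 I$, where
$$I(x)=\begin{cases}
0&\text{if }x=2\sqrt q,\\
F\Big(\dfrac{x+\sqrt{x^2-4q}}{2}\Big)&\text{if }2\sqrt q<x<2d,\\
+\infty&\text{otherwise.}\end{cases}$$
Moreover, $\frac1N\log\Pro(\la_2^N\ge x)$ and $\frac1N\log\Pro(\la_*^N\ge x)$ converge to $-\frac\beta2I(x)$ for every $x\in(2\sqrt q,2d)$. In particular,
$$\lim_{\e\downarrow0}\lim_{N\to\infty}\frac1N\log\Pro\big(\la_*^N\ge2\sqrt q+\e\big)=-\frac\beta2\,c_d,$$
where
$$c_d=F(\sqrt q)=(d-1)\log\Big(1+\frac1{\sqrt q}+\frac1q\Big)-\frac12\log q>0 .$$
\end{Th}

One has $c_2=\log\frac{4+\sqrt3}{3\sqrt3}\approx0.098$, and $c_d\sim\sqrt q/2$ for large $d$.

\begin{rmq}
The proof explains the jump. Let
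$$A_N=\sum_{i=1}^d(U_i+U_i^*)\qquad\text{and}\qquad\La(\tau)=q\tau+\tau^{-1}\quad(\tau\ge q^{-1/2}).$$
The function $\La$ is increasing, with $\La(q^{-1/2})=2\sqrt q$ and $\La(1)=2d$. An outlier $\La(\tau)$ of $A_N$ costs $\frac\beta2F(q\tau^2)$. When $\tau>q^{-1/4}$, it forces $\la_2^N\ge\La(\tau^2)-o(1)$. Theorem \ref{main} says that no other mechanism is cheaper, and $\frac\beta2c_d$ is the cost of the threshold value $\tau=q^{-1/4}$.
\end{rmq}

\subsection{An inequality for positive definite functions}
Let $\F$ be the free group on $a_1,\ldots,a_d$, with neutral element $o$, and let $S=\{a_1^{\pm1},\ldots,a_d^{\pm1}\}$. We view $\F$ as the tree with edges $\{g,gs\}$, $s\in S$. We write $|g|$ for the word length, $B_n=\{g:|g|\le n\}$, and $C_s$ for the set of reduced words whose first letter is $s$.

Let $\cP$ be the set of positive definite functions $\vp:\F\to\C$ with $\vp(o)=1$. It is compact for pointwise convergence. Each $\vp\in\cP$ can be written $\vp(g)=\langle v,\pi(g)v\rangle$, with $\pi$ a unitary representation and $v$ a unit vector. For a finite set $T\subset\F$, the Gram matrix of the vectors $v_g=\pi(g)v$, $g\in T$, is
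$$\Gamma_T(\vp)=\big(\vp(g^{-1}h)\big)_{g,h\in T}.$$
If $\Gamma_T(\vp)$ is invertible, we put
$$H_T(\vp)=\frac12\sum_{s\in S}\log\det\Gamma_{T\cap sT}(\vp)-\log\det\Gamma_T(\vp),$$
an empty determinant being equal to $1$. Otherwise we put $H_T(\vp)=+\infty$. We abbreviate $H_{B_n}$ to $H_n$. The $\ell^2$ growth of $\vp$ is
$$\Theta(\vp)=\limsup_{k\to\infty}\Big(\sum_{|g|=k}|\vp(g)|^2\Big)^{1/k}\in[0,q].$$

\begin{Th}\label{thent}
For every $\vp\in\cP$, we have $\liminf_{n\to\infty}H_n(\vp)\ge F(\Theta(\vp))$.
\end{Th}

By \cite[Theorem A]{Aus}, the left hand side is the opposite of the annealed entropy of $\vp$. It is proved in \cite{Aus} that this quantity is positive when $\vp$ is not tempered. Theorem \ref{thent} gives an explicit lower bound, valid for every $\vp$.

\subsection{Notation and results taken from the literature}
For an event $\cA$, we write $\cL(\cA)=\frac{2}{\beta N}\log\Pro(\cA)$. Let $g\mapsto U_g$ be the representation of $\F$ with $U_{a_i}=U_i$. For a unit vector $v\in\K^N$, let
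$$\vp_v(g)=\langle v,U_gv\rangle .$$
We denote by $p_m(g)$ the number of elements of $S^m$ whose product is $g$. It depends on $g$ only through $|g|$. The largest eigenvalue of $A_N$ is denoted by $\alpha_N$.

We use three known results.

\smallskip
\noindent{\bf (R1)} $\la_*^N$ converges in probability to $2\sqrt q$. See \cite{Has} for $\beta=2$, and \cite{BC} for both groups.

\smallskip
\noindent{\bf (R2)} The empirical spectral measure of $A_N$ converges in probability to the Kesten--McKay law $\mu$ \cite{Voi,CS}. This law has moments $p_m(o)$ and support $[-2\sqrt q,2\sqrt q]$. For $\tau>q^{-1/2}$, its Stieltjes transform at $\La(\tau)$ is $q\tau/(q^2\tau^2-1)$ \cite{Kes}.

\smallskip
\noindent{\bf (R3)} Let $Y_N$ be uniformly bounded functions of $(U_1,\ldots,U_d)$ which are $L_N$-Lipschitz for the distance $(\sum_i\|U_i-U_i'\|_2^2)^{1/2}$. Assume that $\Pro(Y_N>y+\e)\to0$ for all $\e>0$. Then, for $t>0$ and $N$ large enough,
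$$\Pro(Y_N\ge y+2t)\le\exp\big(-(N-2)t^2/(24L_N^2)\big).$$
This follows from \cite[Theorem 5.17]{Mec}. When $\beta=1$, one applies that theorem on each of the $2^d$ connected components of $O(N)^d$, where the conditional mean of $Y_N$ is at most $y+o(1)$.

\smallskip
Finally, let $v$ be uniform on the unit sphere of $\K^N$ and let $a$ be a unit vector. Then $\re\langle a,v\rangle$ has a density proportional to $(1-y^2)^{(\beta N-3)/2}$. Hence
\begin{equation}\label{cap}
\lim_{N\to\infty}\cL\big(\re\langle a,v\rangle\ge t\big)=\log(1-t^2),\qquad0<t<1 .
\end{equation}

\section{Scheme of the proofs}

In \cite{BGM}, the outliers are read from the resolvent of a matrix evaluated along a few random vectors. Here we take two independent uniform unit vectors $v,w$ and evaluate the resolvent of $\Phi_N$ along the rank one matrix $vw^*$. The coefficients of its expansion at infinity are
\begin{equation}\label{mom}
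\langle vw^*,\Phi_N^m(vw^*)\rangle=\sum_{g}p_m(g)\,\vp_v(g)\overline{\vp_w(g)} .
\end{equation}
Each of them depends only on Gram matrices of fixed size.

The upper bound has three steps. In Section \ref{secgram}, a Gram--Schmidt procedure shows that the event $H_n(\vp_v)\ge h$ costs at least $\frac\beta2h$. In Section \ref{secent}, we prove Theorem \ref{thent}, in a form that allows a compactness argument. In Section \ref{secup}, we show that an outlier at $\theta+q/\theta$ is visible in \eqref{mom}, so that $\vp_v$ or $\vp_w$ has growth at least $\theta$.

The lower bound is proved in Section \ref{seclow}. We first create an outlier of $A_N$, by estimating the quadratic form $\langle v,A_Nv\rangle$ in two ways. We then transfer this outlier to $\Phi_N$ through \eqref{mom}. A technical lemma is postponed to Section \ref{secapp}.

\section{Large deviations for the Gram determinants}\label{secgram}

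For $\beta=2$, the next statement is contained in \cite[Theorem B]{Aus}. We give a short version of the argument, which covers both groups.

\begin{propo}\label{gram}
Let $v$ be a unit vector independent of the $U_i$'s. For all $n\ge1$ and $h\ge0$,
$$\limsup_{N\to\infty}\cL\big(H_n(\vp_v)\ge h\big)\le-h .$$
\end{propo}

\begin{proof}
We condition on $v$. Let $k=|B_n|$ and $N>k$. List the elements of $B_n$ by non-decreasing length, and let $T_j$ be the set of the first $j$ of them. We have $H_{T_1}=0$. We reveal the vectors $v_g=U_gv$ in this order, and write $V_T$ for the span of $(v_g)_{g\in T}$.

Let $T=T_j$ and $T'=T_{j+1}=T\cup\{sg\}$, where $s$ is the first letter of the new word, so that $g\in T$. The only word of the form $rsg$, $r\in S$, which lies in $T'$ is $g$. Therefore, when $T$ is replaced by $T'$, the set $T\cap sT$ gains $sg$, the set $T\cap s^{-1}T$ gains $g$, and the other sets $T\cap rT$ do not change. The first two sets are translates of each other and have the same Gram matrix. It follows that
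$$H_{T'}(\vp_v)-H_T(\vp_v)=-\log\xi_j,\qquad\xi_j=\frac{\operatorname{dist}(v_{sg},V_T)^2}{\operatorname{dist}(v_{sg},V_{T\cap sT})^2}.$$

Assume by induction that $(v_f)_{f\in T}$ is linearly independent. Given these vectors, $U_s$ is a Haar matrix conditioned to send $v_f$ to $v_{sf}$ for $f\in T\cap s^{-1}T$, and $g$ is not in this set. So the component of $v_{sg}=U_sv_g$ orthogonal to $V_{T\cap sT}$ is non-zero, and its direction is uniform in $V_{T\cap sT}^\perp$.

Put $m_j=|T\cap sT|$, and note that $m_j<j$. Conditionally on the past, $\xi_j$ has the Beta law with parameters $x_j=\frac\beta2(N-j)$ and $y_j=\frac\beta2(j-m_j)$. In particular $\xi_j>0$ almost surely, which completes the induction, and the $\xi_j$'s are independent.

With $p=\frac\beta2(N-k)$ and $\mathrm B$ the Beta function, we get
$$\E\,e^{pH_n(\vp_v)}=\prod_{j=1}^{k-1}\frac{\mathrm B(\frac\beta2(k-j),y_j)}{\mathrm B(x_j,y_j)} .$$
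The numerators do not depend on $N$, and the denominators decay polynomially. We conclude by Markov's inequality.
\end{proof}

\section{Gram determinants and growth}\label{secent}

\subsection{Statement of the result}
Let $\vp\in\cP$. For $s\in S$, let $V_s^n$ be the span of the vectors $v_g$, $g\in C_s\cap B_n$. We define $\sigma_n(\vp)\in[0,1]$ by
\begin{equation}\label{defsigma}
1+q\sigma_n(\vp)=\max\Big\{\Big\|\sum_{s\in S}w_s\Big\|^2\ :\ w_s\in V^n_s,\ \sum_{s\in S}\|w_s\|^2=1\Big\}.
\end{equation}
This number measures the correlation between the branches of the tree. It is non-decreasing in $n$, and we call $\sigma_\infty(\vp)$ its limit.

Following Haagerup \cite{Haa}, we put $\vp_u(g)=u^{|g|/2}\vp(g)$ for $0\le u\le1$. On a finite subtree, the kernel $u^{|g^{-1}h|/2}$ is the covariance of a Gaussian Markov chain, which is non-degenerate if $u<1$. By Schur's product theorem, $\vp_u\in\cP$, and all the matrices $\Gamma_T(\vp_u)$ are invertible when $u<1$. Let
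$$f(\sigma)=\frac{dq\,\sigma^2}{(1+q\sigma)(1-\sigma)}\qquad\text{and}\qquad\uH_n(\vp)=\int_0^1f\big(\sigma_n(\vp_u)\big)\frac{\ud u}{u}.$$
The function $f$ is increasing and continuous from $[0,1]$ to $[0,+\infty]$.

\begin{propo}\label{propent}
The functions $\uH_n$ are lower semicontinuous on $\cP$ and non-decreasing in $n$. They satisfy
$$H_n(\vp)\ge\uH_n(\vp)\qquad\text{and}\qquad\lim_{n\to\infty}\uH_n(\vp)\ge F(\Theta(\vp)).$$
\end{propo}

Theorem \ref{thent} is an immediate consequence. The proof rests on the next two lemmas.

\subsection{The derivative of $H_n$}

\begin{lem}\label{lemder}
For $\vp\in\cP$ and $0<u<1$, we have $u\frac{\ud}{\ud u}H_n(\vp_u)\ge f(\sigma_n(\vp_u))$.
\end{lem}

\begin{proof}
In this proof, the vectors $v_g$ are those associated with $\vp_u$. They are linearly independent.

Let $V,W$ be finite dimensional subspaces with $V\cap W=\{0\}$, and let $c_1,c_2,\ldots$ be the singular values of the product of the orthogonal projections onto $V$ and $W$. We put
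$$j(V,W)=\sum_i\frac{c_i^2}{1-c_i^2}.$$
Singular values decrease under compression, so $j(V,W)$ is non-decreasing in $V$ and in $W$.

Let $T$ be a finite subtree. An edge $e$ of $T$ splits $T$ into two parts $T'$ and $T''$. We denote by $j_e(T)$ the value of $j$ on the spans of $(v_g)_{g\in T'}$ and $(v_g)_{g\in T''}$. It is non-decreasing in $T$, and it is unchanged when $e$ and $T$ are translated on the left by the same element.

{\it Step I: the derivative of one determinant.} Attach a parameter $u_e$ to each edge. Consider the matrix with entries $\vp(g^{-1}h)\prod_e\sqrt{u_e}$, where the product runs over the path from $g$ to $h$. Starting from the point where all the parameters equal $u$, let one parameter $u_e$ vary. This multiplies the two off-diagonal blocks by $\sqrt{u_e/u}$. By the Schur complement formula, the determinant becomes
$$\det\Gamma_{T'}(\vp_u)\,\det\Gamma_{T''}(\vp_u)\prod_i\Big(1-\frac{u_e}{u}c_i^2\Big).$$
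Summing the partial derivatives over the edges, we obtain
\begin{equation}\label{derdet}
-u\frac{\ud}{\ud u}\log\det\Gamma_T(\vp_u)=\sum_{e\subset T}j_e(T).
\end{equation}

{\it Step II: cancellations.} Put $B^s=B_n\cap sB_n$ and $e_s=\{o,s\}$, and let $\mathcal E_s$ be the set of edges with both ends in $B_n\cap C_s$. The edges of $B_n$ are the $e_s$ and the elements of the sets $\mathcal E_s$. The edges of $B^s$ are $e_s$ and the elements of $\mathcal E_s$ and of $s\mathcal E_{s^{-1}}$. Since $B^s=sB^{s^{-1}}$, translation invariance gives
$$\frac12\sum_s\sum_{e\subset B^s}j_e(B^s)=\frac12\sum_sj_{e_s}(B^s)+\sum_s\sum_{e\in\mathcal E_s}j_e(B^s).$$
We bound each $j_e(B^s)$ by $j_e(B_n)$ and use \eqref{derdet}. This yields
\begin{equation}\label{cancel}
u\frac{\ud}{\ud u}H_n(\vp_u)\ge\frac12\sum_sj_{e_s}(B_n)\ge\frac12\sum_sj\Big(V^n_s,\sum_{r\ne s}V^n_r\Big).
\end{equation}

{\it Step III: reduction to a matrix of size $2d$.} This step follows the idea of Hoffman's bound on the chromatic number \cite{Hof}. Let $\sigma=\sigma_n(\vp_u)$, and let $(w_s)$ achieve the maximum in \eqref{defsigma}. Choose unit vectors $y_s\in V_s^n$ with $w_s\in\C y_s$, and let $R$ be their Gram matrix. By monotonicity of $j$,
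$$j\Big(V^n_s,\sum_{r\ne s}V^n_r\Big)\ge j\Big(\C y_s,\sum_{r\ne s}\C y_r\Big)=(R^{-1})_{ss}-1 .$$
The matrix $R$ is positive definite, with trace $q+1$ and largest eigenvalue $1+q\sigma$. Its $q$ other eigenvalues thus have mean $1-\sigma$. By convexity,
$$\Tr R^{-1}-2d\ge\frac1{1+q\sigma}+\frac q{1-\sigma}-2d=2f(\sigma).$$
Together with \eqref{cancel}, this proves the lemma.
\end{proof}

\subsection{A bound on the growth}

\begin{lem}\label{lemgrowth}
For every $\vp\in\cP$, we have $\Theta(\vp)\le1+(q-1)\sigma_\infty(\vp)$.
\end{lem}

\begin{proof}
Take $\sigma\in(0,1]$ with $\sigma\ge\sigma_\infty(\vp)$, and put $\theta=1+(q-1)\sigma$. Let $V_s$ and $\bar V_s$ be the closed spans of $(v_g)_{g\in C_s}$ and of $(v_g)_{g\notin C_s}$. Let $\Pi_s$ and $\bar\Pi_s$ be the corresponding orthogonal projections. These subspaces satisfy the hypotheses of Lemma \ref{tech} below, which provides a constant $\kappa>0$. For $w\in V_s$, we put
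$$Q_s(w)=\|w\|^2+\kappa\|\bar\Pi_sw\|^2 .$$

We claim that, for all $s\in S$, all $k\ge1$ and all coefficients $(b_g)$,
\begin{equation}\label{claim}
Q_s\Big(\sum_{g\in C_s,\,|g|=k}b_gv_g\Big)\le(1+\kappa)\,\theta^{k-1}\sum_{g\in C_s,\,|g|=k}|b_g|^2 .
\end{equation}
This is clear for $k=1$. Let $w$ be the vector in \eqref{claim} for the length $k+1$. Then
$$w':=\pi(s)^{-1}w=\sum_{r\ne s^{-1}}w_r,\qquad\text{with}\quad w_r=\sum_{g\in C_r,\,|g|=k}b_{sg}v_g .$$
Since $s^{-1}(\F\setminus C_s)=C_{s^{-1}}$, we have $\pi(s)^{-1}\bar V_s=V_{s^{-1}}$. By Lemma \ref{tech},
$$Q_s(w)=\|w'\|^2+\kappa\|\Pi_{s^{-1}}w'\|^2\le\theta\sum_{r\ne s^{-1}}Q_r(w_r),$$
and \eqref{claim} follows by induction.

By the Cauchy--Schwarz inequality over $s$, we deduce that
$$\Big|\sum_{|g|=k}b_g\vp(g)\Big|^2\le\Big\|\sum_{|g|=k}b_gv_g\Big\|^2\le2d(1+\kappa)\theta^{k-1}\sum_{|g|=k}|b_g|^2 .$$
The choice $b_g=\overline{\vp(g)}$ gives $\Theta(\vp)\le\theta$. We conclude by taking the infimum over $\sigma$.
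\end{proof}

\subsection{Proof of Proposition \ref{propent}}
Monotonicity in $n$ is clear. Let $u<1$, let $\Gamma=\Gamma_{B_n\setminus\{o\}}(\vp_u)$, and let $\Delta$ be the block diagonal part of $\Gamma$ for the partition into branches. Then $1+q\sigma_n(\vp_u)$ is the largest eigenvalue of $\Delta^{-1/2}\Gamma\Delta^{-1/2}$, so it is continuous in $(u,\vp)$. By Fatou's lemma, $\uH_n$ is lower semicontinuous.

If $\Gamma_{B_n}(\vp)$ is singular, then $H_n(\vp)=+\infty$. Otherwise, $u\mapsto H_n(\vp_u)$ is continuous on $[0,1]$ and vanishes at $0$. Integrating Lemma \ref{lemder}, we get $H_n(\vp)\ge\uH_n(\vp)$.

Finally, let $\theta=\Theta(\vp)$, which we may assume larger than $1$. As $\Theta(\vp_u)=u\theta$, Lemma \ref{lemgrowth} gives $\sigma_\infty(\vp_u)\ge(u\theta-1)/(q-1)$. Formula \eqref{derF} can be written $yF'(y)=f\big(\frac{y-1}{q-1}\big)$. By monotone convergence,
$$\lim_{n\to\infty}\uH_n(\vp)\ge\int_{1/\theta}^1f\Big(\frac{u\theta-1}{q-1}\Big)\frac{\ud u}{u}=\int_1^\theta F'(y)\,\ud y=F(\theta).\qquad\square$$

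\section{Large deviation upper bound for the extreme eigenvalues}\label{secup}

\subsection{Statement of the result}

\begin{propo}\label{upper}
\begin{enumerate}
\item For $q^{-1/4}<\tau<1$, we have
$$\limsup_{N\to\infty}\cL\big(\la_*^N\ge\La(\tau^2)\big)\le-F(q\tau^2).$$
\item For $q^{-1/2}<\tau<1$, we have
$$\limsup_{N\to\infty}\cL\big(\alpha_N\ge\La(\tau)\big)\le-F(q\tau^2).$$
\end{enumerate}
\end{propo}

The second point will be used in the proof of the lower bound.

\subsection{Preliminary remarks}
For $q^{-1/2}<\tau\le1$, the spherical function $\omega_\tau$ of the tree is defined by $\omega_\tau(0)=1$, $\omega_\tau(1)=\La(\tau)/2d$ and
\begin{equation}\label{rec}
q\,\omega_\tau(k+1)+\omega_\tau(k-1)=\La(\tau)\,\omega_\tau(k),\qquad k\ge1 .
\end{equation}
Solving this recursion, we find
$$\omega_\tau(k)=b_\tau\tau^k-(b_\tau-1)(q\tau)^{-k},\qquad b_\tau=\frac{q^2\tau^2-1}{2d\,(q\tau^2-1)}\ge1 .$$
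Hence $\tau^k\le\omega_\tau(k)\le b_\tau\tau^k$. The function $g\mapsto\omega_\tau(|g|)$ is an eigenfunction of the adjacency operator of the tree, so $\sum_gp_m(g)\omega_\tau(|g|)=\La(\tau)^m$. Therefore
\begin{equation}\label{walk}
b_\tau^{-1}\La(\tau)^m\le\sum_gp_m(g)\,\tau^{|g|}\le\La(\tau)^m .
\end{equation}

Suppose now that $\Theta(\vp)<q\tau^2$. The average of $|\vp|^2$ over the words of length $k$ is then $O(\tau^{2k})$, and that of $|\vp|$ is $O(\tau^k)$. Since $p_m$ is radial, \eqref{walk} shows that, as $m\to\infty$,
\begin{align}
\sum_gp_m(g)|\vp(g)|&=O\big(\La(\tau)^m\big)&&\text{if }q^{-1/2}<\tau\le1,\label{w1}\\
\sum_gp_m(g)|\vp(g)|^2&=O\big(\La(\tau^2)^m\big)&&\text{if }q^{-1/4}<\tau\le1.\label{w2}
\end{align}

From now on, $v$ and $w$ are independent uniform unit vectors of $\K^N$, independent of the $U_i$'s.

\begin{lem}\label{closed}
Let $\theta\in(1,q)$, and let $\mathcal K$ be a closed subset of $\cP\times\cP$ on which $\max(\Theta(\vp),\Theta(\psi))\ge\theta$. Then
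$$\limsup_{N\to\infty}\cL\big((\vp_v,\vp_w)\in\mathcal K\big)\le-F(\theta).$$
\end{lem}

\begin{proof}
Let $0<h<F(\theta)$. By Proposition \ref{propent}, the sets
$$\{(\vp,\psi):\max(\uH_n(\vp),\uH_n(\psi))>h\}$$
are open, increase with $n$, and cover the compact set $\mathcal K$. So one of them contains $\mathcal K$. For this $n$, the event under study implies that $H_n(\vp_v)>h$ or $H_n(\vp_w)>h$. We apply Proposition \ref{gram} and let $h$ increase to $F(\theta)$.
\end{proof}

\subsection{The structure of the eigenvectors}
A typical matrix with $\|M\|_2=1$ has operator norm of order $N^{-1/2}$. The next lemma shows that matrices with small operator norm cannot carry an outlier in our scale. The gain in the Lipschitz constant is of the same kind as in \cite{ASW}. Let
$$Y_\delta=\sup\big\{|\langle M,\Phi_N(M)\rangle|\ :\ \Tr M=0,\ \|M\|_2\le1,\ \|M\|_\infty\le\delta\big\}.$$

\begin{lem}\label{spread}
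For every $x>2\sqrt q$, we have $\lim_{\delta\downarrow0}\limsup_{N\to\infty}\cL(Y_\delta\ge x)=-\infty$.
\end{lem}

\begin{proof}
We have $\langle M,\Phi_N(M)\rangle=2\sum_i\re\Tr(M^*U_iMU_i^*)$. For unitary matrices $U$ and $U'$,
$$|\Tr(M^*UMU^*)-\Tr(M^*U'MU'^*)|\le2\|M\|_\infty\|M\|_2\|U-U'\|_2 .$$
So $Y_\delta$ is $4\sqrt d\,\delta$-Lipschitz. Moreover $Y_\delta\le\la_*^N$. By (R1) and (R3), with $2t=x-2\sqrt q$, we get for large $N$
$$\Pro(Y_\delta\ge x)\le\exp\big(-(N-2)t^2/(384\,d\,\delta^2)\big).\qedhere$$
\end{proof}

\subsection{Core of the proof}
Let us prove the first point of Proposition \ref{upper}. Put $x=\La(\tau^2)$. By Lemma \ref{spread}, it is enough to bound, for each $\delta>0$, the probability of
$$\cA=\{\la_*^N\ge x,\ Y_\delta<x\}.$$
On $\cA$, the map $\Phi_N$ has a traceless eigenvector $M$, with $\|M\|_2=1$, whose eigenvalue has modulus at least $x$. Necessarily $\|M\|_\infty>\delta$.

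Let $a$ be a unit eigenvector of $M^*M$ for its largest eigenvalue. Then $\|Mw\|\ge\delta|\langle a,w\rangle|$. Fix $\e\in(0,1)$ and let $\gamma_N=\Pro(\re\langle a,v\rangle\ge\e)$, which does not depend on $a$. Integrating first over $v$ and then over $w$, we see that, given $U_1,\ldots,U_d$ in $\cA$,
$$|\langle v,Mw\rangle|\ge\delta\e^2\qquad\text{with probability at least }\gamma_N^2 .$$
When this occurs, $\|\Phi_N^m(vw^*)\|_2\ge x^m|\langle M,vw^*\rangle|\ge\delta\e^2x^m$ for all $m$. By \eqref{mom}, the pair $(\vp_v,\vp_w)$ then belongs to the closed set
$$\mathcal K=\Big\{(\vp,\psi)\ :\ \sum_gp_{2m}(g)\big(|\vp(g)|^2+|\psi(g)|^2\big)\ge\delta^2\e^4x^{2m}\ \text{ for all }m\ge0\Big\}.$$

On $\mathcal K$, we have $\max(\Theta(\vp),\Theta(\psi))\ge q\tau^2$. Indeed, otherwise \eqref{w2} would apply to both functions with some $\tau'\in(q^{-1/4},\tau)$, whereas $\La(\tau'^2)<x$.

We have shown that $\gamma_N^2\,\Pro(\cA)\le\Pro((\vp_v,\vp_w)\in\mathcal K)$. By Lemma \ref{closed} and \eqref{cap},
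$$\limsup_{N\to\infty}\cL(\cA)\le-F(q\tau^2)-2\log(1-\e^2).$$
Letting $\e$ go to zero proves the first point.

For the second point, assume that $\alpha_N\ge\La(\tau)$, and let $a$ be a unit eigenvector of $A_N$ for $\alpha_N$. With conditional probability at least $\gamma_N$, we have $|\langle a,v\rangle|\ge\e$, and then
$$\sum_gp_{2m}(g)|\vp_v(g)|\ge\langle v,A_N^{2m}v\rangle\ge\e^2\La(\tau)^{2m}\qquad\text{for all }m\ge0 .$$
These inequalities define a closed subset of $\cP$, on which $\Theta\ge q\tau^2$ by \eqref{w1}. We conclude in the same way.\hfill$\square$

\section{Large deviation lower bound and proof of the main theorem}\label{seclow}

\subsection{Creating an outlier of $A_N$}
For $\beta=2$, an explicit large deviation principle for $\alpha_N$ is already obtained in \cite{Aus}. We prove what we need for both groups, by a variant of the tilting argument of \cite{GH}.

\begin{propo}\label{lowA}
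For $q^{-1/2}<\tau<1$, we have
$$\liminf_{N\to\infty}\cL\big(\alpha_N\ge\La(\tau)\big)\ge-F(q\tau^2).$$
\end{propo}

\begin{proof}
Fix $t\in(q^{-1/2},1)$ and consider the event $\mathcal B=\{\langle v,A_Nv\rangle\ge2dt\}$. It occurs as soon as $\re\langle v,U_iv\rangle\ge t$ for all $i$. Conditioning on $v$ and using \eqref{cap}, we get
\begin{equation}\label{first}
\liminf_{N\to\infty}\cL(\mathcal B)\ge d\log(1-t^2).
\end{equation}

We now condition on $A_N$ instead. Let $z>\alpha_N$. If $v$ realizes $\mathcal B$, the segment $[0,v]$ lies in the ellipsoid $\{\xi:\langle\xi,(z-A_N)\xi\rangle\le z-2dt\}$. Comparing the volume of this ellipsoid with that of the unit ball, we find
\begin{equation}\label{second}
\Pro(\mathcal B\mid A_N)\le\bigg(\frac{(z-2dt)_+^N}{\det(z-A_N)}\bigg)^{\beta/2}.
\end{equation}

Integrating the Stieltjes transform in (R2) gives, for $\rho>q^{-1/2}$,
$$\ell(\rho):=\int\log(\La(\rho)-y)\,\ud\mu(y)=\log(q\rho)-(d-1)\log\big(1-q^{-2}\rho^{-2}\big).$$
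The function $W(\rho)=(\La(\rho)-2dt)_+\,e^{-\ell(\rho)}$ extends continuously to $[q^{-1/2},\infty)$. By \eqref{defF}, for $q^{-1/2}\le\rho\le1$,
$$W(\rho)\,e^{-F(q\rho^2)}=P(\rho)_+,\qquad\text{where }P(\rho)=(1+q\rho^2-2dt\rho)(1-\rho^2)^{d-1}.$$
One checks that
$$P'(\rho)=2d\,(t-\rho)(q\rho^2-1)(1-\rho^2)^{d-2}.$$
So $P_+$ attains its maximum on $[q^{-1/2},1]$ only at $t$, where it equals $(1-t^2)^d$.

Let $k\ge1$ and $\rho_j=q^{-1/2}+\frac jk(1-q^{-1/2})$ for $j\ge0$. Since $\alpha_N\le\La(1)$, the events
$$\cA_0=\{\alpha_N\le\La(\rho_1)\},\qquad\cA_j=\{\La(\rho_j)<\alpha_N\le\La(\rho_{j+1})\},\quad1\le j<k,$$
form a partition. On $\cA_j$, we apply \eqref{second} with $z=\La(\rho_{j+2})$. There, $\log\det(z-A_N)=\Tr\chi(A_N)$, where $\chi(y)=\log\big(z-\min(y,\La(\rho_{j+1}))\big)$ is a Lipschitz function.

The variable $\frac1N\Tr\chi(A_N)$ is $O(N^{-1/2})$-Lipschitz in $(U_1,\ldots,U_d)$. By (R2) and (R3), for each $\eta>0$ it is larger than $\ell(\rho_{j+2})-\eta$, except with probability at most $e^{-cN^2}$ for some $c>0$. Combining this with \eqref{first}, we obtain, as $N\to\infty$,
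\begin{equation}\label{laplace}
\log P(t)\le\max_{0\le j<k}\big\{\log W(\rho_{j+2})+\cL(\cA_j)\big\}+o(1).
\end{equation}

By Proposition \ref{upper}(2), $\limsup_N\cL(\cA_j)\le-F(q\rho_j^2)$, the case $j=0$ being trivial. Fix $0<\e<t-q^{-1/2}$. By uniform continuity of $W$, we can choose $k\ge2/\e$ so large that
$$W(\rho_{j+2})\,e^{-F(q\rho_j^2)}<P(t)\qquad\text{whenever }|\rho_j-t|>\e .$$
For large $N$, the maximum in \eqref{laplace} is then attained at an index $j$ with $|\rho_j-t|\le\e$. For such an index, $\cA_j\subset\{\alpha_N\ge\La(t-\e)\}$. Hence
$$\liminf_{N\to\infty}\cL\big(\alpha_N\ge\La(t-\e)\big)\ge\log P(t)-\max_{t-\e\le\rho\le t+2\e}\log W(\rho).$$
The right hand side tends to $-F(qt^2)$ as $\e\to0$. It remains to take $t>\tau$, to let $\e$ go to zero, and to let $t$ decrease to $\tau$.
\end{proof}

\subsection{From $A_N$ to $\Phi_N$}
The next lemma is deterministic. Its first point is a form of the quantum Alon--Boppana bound of \cite{Has}.

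\begin{lem}\label{transfer}
Let $\e>0$ and $q^{-1/4}<\tau<1$. For $N$ large enough, every choice of $U_1,\ldots,U_d$ satisfies the following.
\begin{enumerate}
\item $\la_2^N\ge2\sqrt q-\e$.
\item If $\alpha_N\ge\La(\tau)$, then $\la_2^N\ge\La(\tau^2)-\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ be a unit vector and let $\nu$ be the spectral measure of $\Phi_N$ at $aa^*$. By \eqref{mom},
$$\int y^k\,\ud\nu(y)=\sum_gp_k(g)|\vp_a(g)|^2 .$$
The projection of $aa^*$ onto $\K I$ has squared norm $1/N$, and $2d+\Phi_N$ is positive semi-definite. Therefore, for all $m\ge1$,
\begin{equation}\label{AB}
(2d+\la_2^N)^m\ge\int(2d+y)^m\,\ud\nu(y)-\frac{(4d)^m}{N}.
\end{equation}

The $k$-th moment of $\nu$ is at least $p_k(o)$, which is the $k$-th moment of $\mu$. So the integral in \eqref{AB} is at least $\int(2d+y)^m\ud\mu(y)$, whose $m$-th root tends to $2d+2\sqrt q$. Choosing $m$ large, and then $N$ large, gives the first point.

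For the second point, write $\alpha_N=\La(\rho)$ with $\tau\le\rho\le1$, and let $a$ be a corresponding unit eigenvector. Then $\sum_s\vp_a(gs)=\La(\rho)\vp_a(g)$ for all $g$. So the averages of $\vp_a$ over spheres satisfy \eqref{rec} with the same initial values as $\omega_\rho$. The average over the sphere of radius $k$ is thus $\omega_\rho(k)\ge\tau^k$, and by the Cauchy--Schwarz inequality the average of $|\vp_a|^2$ is at least $\tau^{2k}$.

As $\tau^2>q^{-1/2}$, \eqref{walk} yields
$$\int y^k\,\ud\nu(y)\ge\sum_gp_k(g)\,\tau^{2|g|}\ge b_{\tau^2}^{-1}\La(\tau^2)^k\qquad\text{for all }k\ge0 .$$
The integral in \eqref{AB} is therefore at least $b_{\tau^2}^{-1}(2d+\La(\tau^2))^m$, and we conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\la^N$ be either $\la_2^N$ or $\la_*^N$, so that $\la_2^N\le\la^N\le\la_*^N$. Any $x\in(2\sqrt q,2d)$ can be written $x=\La(\tau^2)$ with $q^{-1/4}<\tau<1$. Then $q\tau^2=\frac12(x+\sqrt{x^2-4q})$, so that $I(x)=F(q\tau^2)$.

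Proposition \ref{upper}(1) gives $\limsup_N\cL(\la^N\ge x)\le-I(x)$. Conversely, let $\tau<\tau'<1$. By Lemma \ref{transfer}(2), for large $N$ the event $\alpha_N\ge\La(\tau')$ implies $\la^N\ge x$. We apply Proposition \ref{lowA} and let $\tau'$ decrease to $\tau$. This proves that
\begin{equation}\label{tail}
\lim_{N\to\infty}\cL(\la^N\ge x)=-I(x),\qquad2\sqrt q<x<2d .
\end{equation}
The value of $c_d$ is obtained by letting $x$ decrease to $2\sqrt q$.

On $(2\sqrt q,2d)$, the function $I$ is continuous, strictly increasing and tends to $+\infty$ at $2d$. Since $I(2\sqrt q)=0$, its level sets are compact.

Consider a closed set. If it contains $2\sqrt q$, the large deviation upper bound is trivial. Otherwise, by Lemma \ref{transfer}(1), its part to the left of $2\sqrt q$ has probability zero for large $N$. Its part to the right is controlled by \eqref{tail}.

For the lower bound, let $x\in(2\sqrt q,2d)$ and let $\e>0$ be small. Since $I(x+\e)>I(x)$, \eqref{tail} shows that $\cL(x\le\la^N<x+\e)$ tends to $-I(x)$. Finally, $\la^N$ converges to $2\sqrt q$ in probability, by (R1) and Lemma \ref{transfer}(1). This gives the lower bound at $x=2\sqrt q$ and ends the proof.\hfill$\square$

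\section{Appendix: a lemma on correlated subspaces}\label{secapp}

\begin{lem}\label{tech}
Let $\sigma\in(0,1]$, and let $(V_s)_{s\in S}$ be closed subspaces of a Hilbert space such that
$$\Big\|\sum_{s\in S}w_s\Big\|^2\le(1+q\sigma)\sum_{s\in S}\|w_s\|^2\qquad\text{for all }w_s\in V_s .$$
For each $s$, let $\bar V_s$ be a closed subspace containing all the $V_r$, $r\ne s$. Let $\Pi_s$ and $\bar\Pi_s$ be the orthogonal projections onto $V_s$ and $\bar V_s$. Put
$$\theta=1+(q-1)\sigma,\qquad\gamma=q\sigma,\qquad\zeta=\sigma/\theta,\qquad\kappa=\frac1{\gamma+(1+\gamma)\zeta}.$$
Then, for every $s\in S$ and all $w_r\in V_r$, $r\ne s$, the vector $w=\sum_{r\ne s}w_r$ satisfies
\begin{equation}\label{local}
\|w\|^2+\kappa\|\Pi_sw\|^2\le\theta\sum_{r\ne s}\big(\|w_r\|^2+\kappa\|\bar\Pi_rw_r\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We complete the family by $w_s=\gamma^{-1}\Pi_sw$, and we put $\hat w=w+w_s$. Let
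$$X=\sum_{r\ne s}\|w_r\|^2,\qquad Y=\|w_s\|^2,\qquad Z=\langle w,\hat w\rangle=\|w\|^2+\gamma Y .$$
Then $\|\hat w\|^2=Z+(1+\gamma)Y$. The hypothesis, applied to $\hat w$, gives
\begin{equation}\label{ZX}
Z\le(1+\gamma)X .
\end{equation}

For $r\ne s$, the vector $\hat w-w_r$ belongs to $\bar V_r$. Hence
$$\|\bar\Pi_rw_r\|^2\ge2\zeta\re\langle w_r,\hat w-w_r\rangle-\zeta^2\|\hat w-w_r\|^2 .$$
Summing over the $q$ values of $r$, we obtain
$$\sum_{r\ne s}\|\bar\Pi_rw_r\|^2\ge2\zeta(Z-X)-\zeta^2\big((q-2)Z+q(1+\gamma)Y+X\big).$$

The left hand side of \eqref{local} equals $Z-\gamma Y+\kappa\gamma^2Y$. So the right hand side minus the left hand side is at least $\kappa(k_1X+k_2Y-k_3Z)$. Using $\theta\zeta=\sigma$ and $\theta+\sigma=1+\gamma$, the coefficients are
\begin{align*}
k_1&=\theta(\kappa^{-1}-2\zeta-\zeta^2)=\theta(1+\zeta)(\gamma-\zeta)=(1+\gamma)(\gamma-\zeta),\\
k_2&=\gamma\kappa^{-1}-\gamma^2-\theta q(1+\gamma)\zeta^2=0,\\
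k_3&=\kappa^{-1}-\theta\zeta\big(2-(q-2)\zeta\big)=(q-2)\sigma+\zeta(2\theta-1)=\gamma-\zeta .
\end{align*}
The difference is thus at least $\kappa(\gamma-\zeta)\big((1+\gamma)X-Z\big)$. This is non-negative, by \eqref{ZX} and because $\zeta\le\sigma\le\gamma$.
\end{proof}

\end{document}
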